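\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Smaller sums of five roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myerson asked for the least absolute value of a non-zero sum of five complex $n$th roots of unity.
We show that it is less than $250n^{-7/4}$ for every $n$, improving Barber's uniform bound of $O(n^{-4/3})$.
The construction is an asymmetric perturbation of an equilateral triangle and a diameter with a common vertex.

We also show that $7/4$ is the exact exponent for constructions of this kind: for almost all $n$ not divisible by $6$, no perturbation of size $O(n^{-1/2})$ of any fixed vanishing sum of five roots of unity does substantially better.
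\end{abstract}

\maketitle

\section{Introduction}

Let $f(k,n)$ be the least absolute value of a non-zero sum of $k$ complex $n$th roots of unity, repetitions allowed.
The problem of estimating $f(k,n)$ is due to Myerson~\cite{myerson}.
For $k\leq 4$ the optimal configurations are known, but already for $k=5$ the order of magnitude is open.

Barber~\cite{barber} perturbed the regular pentagon to prove that $f(5,n)=O(n^{-4/3})$ for all $n$, and that $f(5,n)=O(n^{-7/3})$ for infinitely many $n$.
He also observed that $f(5,n)=O(n^{-2})$ when $6$ divides $n$.
Kalogirou~\cite{kalogirou} has since used perturbations to treat other values of $k$, showing for example that $f(7,n)=O(n^{-3/2})$, and Cheng~\cite{cheng} has studied lower bounds.
To our knowledge the exponent $4/3$ has not been improved.
Our main result replaces it by $7/4$.

\begin{theorem}\label{thm:main}
For every $n\in\mathbb N$,
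\[
f(5,n)\leq 10\,(2\pi/n)^{7/4}<250\,n^{-7/4}.
\]
\end{theorem}

The proof is elementary and explicit, and for large $n$ the five roots it produces are distinct.
They lie close to a vanishing sum made of an equilateral triangle and a diameter sharing one of its vertices.
The symmetric perturbations of this configuration were examined in~\cite[Section~6]{barber}.
For $n$ divisible by $6$, a theorem of Zaharescu~\cite{zaharescu} is used there to find among them sums of size $n^{-11/8+o(1)}$, and the conjectured optimal form of that theorem would give $n^{-8/5+o(1)}$ by the same argument.
Our new ingredient is a way of breaking the symmetry which provides an extra variable at very little cost in the imaginary part.
We choose the variables by the greedy method that Bambah and Chowla~\cite{bambah-chowla} used to bound the gaps between sums of two squares.

Our second result says that neither a better choice of the variables nor a different vanishing sum can improve the exponent at this scale.
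Write $e(x)=\exp(2\pi ix)$, let $W=(w_1,\ldots,w_5)$ be five roots of unity with sum $0$, and let $A>0$.
A tuple $(z_1,\ldots,z_5)$ of $n$th roots of unity is an \emph{$A$-perturbation} of $W$ if
\[
z_j=\rho\, w_j\, e(\alpha_j)\qquad\text{with } |\rho|=1 \text{ and } |\alpha_j|\leq An^{-1/2}\quad (1\leq j\leq 5).
\]
For large $n$, the sums behind Theorem~\ref{thm:main} and behind both of Barber's theorems come from $1$-perturbations.

\begin{theorem}\label{thm:sharp}
For every $W$ and $A$ there is a constant $C$ with the following property.
For each $0<\delta\leq1$, the set of $n$ not divisible by $6$ for which some $A$-perturbation of $W$ satisfies
\[
0<|z_1+\cdots+z_5|\leq\delta n^{-7/4}
\]
has upper density at most $C\delta$.
\end{theorem}

Thus for almost all $n$ not divisible by $6$, the best $1$-perturbation of our configuration has size $n^{-7/4+o(1)}$.
Multiples of $6$ must be excluded, because of the $O(n^{-2})$ bound above.

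We describe the construction in Section~\ref{sec:construction}, and prove Theorems~\ref{thm:main} and~\ref{thm:sharp} in Sections~\ref{sec:main} and~\ref{sec:sharp}.

Theorem~\ref{thm:sharp} is not a lower bound for $f(5,n)$.
Up to rotation there are about $n^4$ sums, all in a fixed disc, which suggests that $f(5,n)\leq n^{-2+o(1)}$ for all $n$.
We have not been able to prove this.
Section~\ref{sec:two} records what the construction gives for exponents between $7/4$ and $2$.

\section{Perturbing a triangle and a diameter}\label{sec:construction}

Following~\cite{barber}, write $c(x)=\cos(2\pi x)$ and $s(x)=\sin(2\pi x)$.
We start from
\[
W_0=\big(1,\ 1,\ -1,\ -e(1/6),\ -e(-1/6)\big),
\]
which consists of the three cube roots of unity and the pair $\pm1$, and consider the perturbations
\[
z(\alpha,\beta,\gamma)=e(\alpha)+e(-\alpha)-e(\beta)-e(\gamma-\beta)-e(-\gamma-\beta)
\]
with $\alpha,\beta$ close to $0$ and $\gamma$ close to $1/6$.
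Up to sign, the case $\beta=0$ is the symmetric family called $z_{3,\pm1}$ in~\cite{barber}.
The new parameter $\beta$ turns the third root in one direction and the last two roots, together, in the other.

\begin{lemma}\label{lem:identity}
Let $\lambda=1-2c(\gamma)$. Then
\[
z(\alpha,\beta,\gamma)=2c(\alpha)-(2-\lambda)c(\beta)-i\lambda s(\beta).
\]
If $n\alpha$, $n(\beta+1/2)$ and $n\gamma$ are integers, then $z(\alpha,\beta,\gamma)$ is a sum of five $n$th roots of unity.
\end{lemma}

\begin{proof}
We have $z(\alpha,\beta,\gamma)=2c(\alpha)-e(\beta)-(1-\lambda)e(-\beta)$, which gives the formula.
The five summands are $e(\pm\alpha)$, $e(\beta+1/2)$ and $e(\pm\gamma-(\beta+1/2))$.
\end{proof}

Here is the argument in outline.
We can take $\lambda$ positive and of order $1/n$.
With $\alpha=a/n$, $\beta=b/n$ and $a,b=O(n^{1/2})$, Lemma~\ref{lem:identity} gives
\[
\re z=\frac{4\pi^2}{n^2}\big(X-a^2+b^2+O(1)\big),\qquad \im z=O\Big(\frac{|b|}{n^2}\Big),
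\]
where $X=\lambda n^2/4\pi^2$ has order $n$.
So we want to approximate $X$ by a difference of squares $a^2-b^2$ in which $b$ is small.
Rounding $\sqrt X$ up to an integer $a$ leaves a remainder $a^2-X=O(n^{1/2})$.
Rounding the square root of this remainder gives $b=O(n^{1/4})$ and leaves an error $O(n^{1/4})$.
Both parts of $z$ are then $O(n^{-7/4})$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $h=2\pi/n$. We must show that $f(5,n)\leq10h^{7/4}$; the second inequality holds because $(2\pi)^{7/4}<25$.

The case $n=1$ is clear.
For $2\leq n\leq12$ the sum $3+2e(\lfloor n/2\rfloor/n)$ has absolute value between $1$ and $\sqrt7$, while $10h^{7/4}\geq10(\pi/6)^{7/4}>3$.
So let $n\geq13$, in which case $h<1/2$.
We choose $\gamma$, $\alpha$ and $\beta$ in that order.

Take $\gamma=(\lfloor n/6\rfloor+1)/n$.
Then $\pi/3<2\pi\gamma\leq\pi/3+h$, so $\lambda=1-2c(\gamma)$ satisfies
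\[
0<\lambda\leq2h<1.
\]

Define $x_0\in(0,\pi/3)$ by $2\cos x_0=2-\lambda$, and let $x$ be the least element of $h\Z$ with $x\geq x_0$.
Then $x<x_0+h<\pi/2$, so
\begin{equation}\label{eqn:mu}
\mu=2-\lambda-2\cos x
\end{equation}
satisfies $0\leq\mu<2-\lambda$.
Since $\sin x_0\leq2\sin(x_0/2)=\sqrt\lambda$,
\begin{equation}\label{eqn:mu-bound}
\mu=2\int_{x_0}^{x}\sin t\,dt\leq2h\sqrt\lambda+h^2\leq\big(2\sqrt2+\sqrt h\big)h^{3/2}\leq3.54\,h^{3/2}.
\end{equation}

Define $y_0\in[0,\pi/2)$ by $(2-\lambda)(1-\cos y_0)=\mu$, or equivalently by $(2-\lambda)\cos y_0=2\cos x$.
Let $y$ be the least element of $\pi+h\Z$ with $y>y_0$, so that $0<y\leq y_0+h<\pi$.
We have $\sin^2y_0\leq2(1-\cos y_0)\leq2\mu$, and hence
\[
0\leq\sin t\leq\sqrt{2\mu}+h\qquad\text{for } y_0\leq t\leq y.
\]

Now put $\alpha=x/2\pi$ and $\beta=y/2\pi$.
By Lemma~\ref{lem:identity}, $z=z(\alpha,\beta,\gamma)$ is a sum of five $n$th roots of unity, and
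\[
\re z=(2-\lambda)(\cos y_0-\cos y),\qquad \im z=-\lambda\sin y.
\]
The imaginary part is not zero, so $z\neq0$.
Each of the two parts has absolute value at most $2h(\sqrt{2\mu}+h)$, so
\begin{equation}\label{eqn:key}
f(5,n)\leq|z|\leq2\sqrt2\,h\big(\sqrt{2\mu}+h\big).
\end{equation}
Finally, $\sqrt{2\mu}\leq2.67h^{3/4}$ by \eqref{eqn:mu-bound}, and $h\leq0.85h^{3/4}$.
Therefore $f(5,n)\leq2\sqrt2\cdot3.52\,h^{7/4}<10h^{7/4}$. \qed

\medskip

In this construction $0<\alpha\leq(\pi^{-1/2}+o(1))n^{-1/2}$, $\beta=O(n^{-3/4})$ and $\gamma=1/6+O(1/n)$.
So for large $n$ the roots are distinct and form a $1$-perturbation of $W_0$.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We use the following case of the classification of vanishing sums of roots of unity~\cite{conway-jones,lam-leung}.
If a non-empty sum of at most five roots of unity vanishes, and no non-empty proper subsum does, then it is a rotation of the sum of all the $p$th roots of unity for some $p\in\{2,3,5\}$.
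Put $\omega=e(1/3)$ and $\zeta=e(1/5)$.
Up to rotation and reordering, $W$ is then one of
\begin{itemize}
\item[(a)] $W_0$;
\item[(b)] $(1,\omega,\omega^2,w,-w)$, where $w$ is a root of unity with $w^6\neq1$;
\item[(c)] $(1,\zeta,\zeta^2,\zeta^3,\zeta^4)$.
\end{itemize}

In this section implied constants depend only on $W$ and $A$, and $N$ is large in terms of $W$, $A$ and $\delta$.
Put
\[
\varepsilon=\delta N^{-7/4},\qquad E=\varepsilon N^2=\delta N^{1/4}\geq1.
\]
Call $n\in[N,2N)$ \emph{exceptional} if $6\nmid n$ and some $A$-perturbation of $W$ by $n$th roots of unity has sum $z$ with $0<|z|\leq\varepsilon$.
By summing over dyadic intervals, it is enough to show that there are $O(\delta N)$ exceptional $n$.

In each case we attach to an exceptional $n$ some parameters lying in a fixed lattice.
We count the possible parameters, and then the values of $n$ that can share them.
We are free to adjust the rotation $\rho$ by an angle $O(N^{-1/2})$, since this only changes $A$ by a constant factor.

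\begin{proposition}\label{prop:a}
In case (a) there are $O(\delta^2N)$ exceptional $n$.
\end{proposition}

\begin{proof}
After adjusting $\rho$ we can write
\[
(z_1,\ldots,z_5)=\rho\big(e(\alpha),\ e(-\alpha),\ -e(\beta),\ -e(\gamma-\beta'),\ -e(-\gamma-\beta')\big),
\]
where $\alpha$, $\beta$, $\beta'$ and $\gamma-1/6$ are $O(N^{-1/2})$.
As $z_1/z_2$, $z_3^2/z_1z_2$ and $z_4z_5/z_1z_2$ are $n$th roots of unity, $n\alpha$, $n\beta$ and $n\beta'$ lie in $\frac12\Z$.
With $\lambda=1-2c(\gamma)$,
\[
z/\rho=\big[2c(\alpha)-c(\beta)-c(\beta')+\lambda c(\beta')\big]+i\big[s(\beta')-s(\beta)-\lambda s(\beta')\big].
\]
The real part shows that $\lambda=O(1/N)$.
The imaginary part then shows that $s(\beta')-s(\beta)=O(N^{-3/2})$, which forces $\beta'=\beta$.

It follows that $e(\gamma)=z_3z_4/z_1z_2$ is an $n$th root of unity.
Since $6\nmid n$, the number $j=n(\gamma-1/6)$ is a non-zero element of $\frac16\Z$.
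As $\lambda=2\pi\sqrt3\,j/n+O(j^2/N^2)$ and $j=O(N^{1/2})$, we have $j=O(1)$ and $|\lambda|\asymp1/N$.

Put $a=n\alpha$ and $b=n\beta$.
Then $a=O(N^{1/2})$, and $|\lambda s(\beta)|\leq\varepsilon$ gives $b=O(E)$.
So there are $O(EN^{1/2})$ possible triples $(a,b,j)$.
Multiplying the real part by $n^2$ gives
\[
2\pi\sqrt3\,jn-4\pi^2(a^2-b^2)=O(E),
\]
so each triple arises from $O(E)$ values of $n$.
The total is $O(E^2N^{1/2})=O(\delta^2N)$.
\end{proof}

In the other two cases we bound the number of $n$ sharing their parameters as follows.

\begin{lemma}\label{lem:window}
Let $0<K\ll N^{1/2}$, and let $G$ be a real differentiable function on $[1/2N,1/N]$ with $|G'|\gg K^2$ throughout.
Then $|G(1/n)|\leq2\varepsilon N$ for only $O(EN/K^2)$ integers $n\in[N,2N)$.
\end{lemma}

\begin{proof}
By the mean value theorem, any two such integers $n,n'$ satisfy $|1/n-1/n'|\ll\varepsilon N/K^2$.
So $|n-n'|\ll EN/K^2$, and $EN/K^2\gg1$.
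\end{proof}

\begin{proposition}\label{prop:b}
In case (b) there are $O(\delta N^{11/12})$ exceptional $n$.
\end{proposition}

\begin{proof}
After adjusting $\rho$, the five roots are
\[
\rho\,\omega^ke(\alpha_k)\quad(k=0,1,2),\qquad \rho we(\theta+\nu/2),\qquad -\rho we(\theta-\nu/2),
\]
where $\alpha_0+\alpha_1+\alpha_2=0$ and all of $\alpha_k,\theta,\nu$ are $O(N^{-1/2})$.
Put
\[
u=n\sum_k\omega^k\alpha_k,\qquad m=n\nu,\qquad K=|u|+|m|\ll N^{1/2}.
\]
Taking ratios of roots shows that $m\in n/2+\Z$ and $x_k=n(\alpha_k-\alpha_0)\in-kn/3+\Z$.
Thus $u=\omega x_1+\omega^2x_2\in\frac13\Z[\omega]$ and $|u|^2=x_1^2-x_1x_2+x_2^2$.

We claim that $|u|\neq|m|$.
If $3\mid n$ then $n$ is odd, so $|u|^2$ is an integer and $m^2$ is not.
If $3\nmid n$ then $3x_1$ and $3x_2$ are integers prime to $3$ whose sum is divisible by $3$.
Then $9|u|^2=(3x_1+3x_2)^2-3(3x_1)(3x_2)$ is not divisible by $9$, so $4m^2$ is an integer and $4|u|^2$ is not.
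This proves the claim.
Since $|u|^2-m^2\in\frac1{36}\Z$, we deduce that
\begin{equation}\label{eqn:gap}
\big||u|-|m|\big|\geq1/(36K).
\end{equation}

We have $n\alpha_k=\frac23\re(\omega^{-k}u)$, and so $\sum_k\omega^k(n\alpha_k)^2=\bar u^2/3$.
The function
\[
T(t)=\frac1t\sum_k\omega^ke\big(\tfrac23\re(\omega^{-k}u)\,t\big)
\]
depends only on $u$. For $0<t\leq1/N$ its Taylor series gives
\begin{equation}\label{eqn:T}
T(t)=2\pi iu-\tfrac{2\pi^2}3\bar u^2t+O(K^3t^2),\qquad T'(t)=-\tfrac{2\pi^2}3\bar u^2+O(K^3t).
\end{equation}
The sum of the five roots satisfies
\begin{equation}\label{eqn:sum-b}
nz/\rho=T(1/n)+2iwe(\theta)\,n\sin(\pi m/n),
\end{equation}
whence
\[
u+we(\theta)m=O(K^2/N+\varepsilon N).
\]
Here $\varepsilon N\leq N^{-3/4}=o(1/K)$, so comparison with \eqref{eqn:gap} shows that $K\gg N^{1/3}$.
Since $K$ and $1/|\theta|$ are respectively $O(N^{1/2})$ and $\gg N^{1/2}$, we also obtain $u=-wm+O(1)$.
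In particular $|u|\asymp|m|\asymp K$, and each $m$ allows only $O(1)$ values of $u$.
Moreover $|\im u^3|\asymp K^3$, because $w^3$ is not real.

Fix such a pair $(u,m)$ and let $G(t)=|T(t)|-2\sin(\pi|m|t)/t$.
By \eqref{eqn:sum-b}, every exceptional $n$ giving rise to $(u,m)$ has $|G(1/n)|\leq2\varepsilon N$.
By \eqref{eqn:T},
\[
G'(t)=\frac{\re\big(T'(t)\overline{T(t)}\big)}{|T(t)|}+O(K^3t)=\frac{2\pi^2}3\cdot\frac{\im u^3}{|u|}+O(K^3t),
\]
which has absolute value $\asymp K^2$ on $[1/2N,1/N]$.
By Lemma~\ref{lem:window} there are $O(EN/m^2)$ such $n$.
Summing over $m\in\frac12\Z$ with $|m|\gg N^{1/3}$ gives $O(EN^{2/3})=O(\delta N^{11/12})$.
\end{proof}

\begin{proposition}\label{prop:c}
In case (c) there are $O(\delta N)$ exceptional $n$.
\end{proposition}

\begin{proof}
After adjusting $\rho$, the five roots are $\rho\,\zeta^ke(a_k/n)$ for $0\leq k\leq4$, with $\sum_ka_k=0$ and $a_k=O(N^{1/2})$.
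The differences $a_k-a_0$ lie in $\frac15\Z$.
Put
\[
\xi=\sum_k\zeta^ka_k,\qquad\eta=\sum_k\zeta^{2k}a_k,\qquad K=|\xi|+|\eta|\ll N^{1/2}.
\]
Then $(\xi,\eta)$ belongs to the lattice $\Lambda=\{(x,\sigma x):x\in\frac15\Z[\zeta]\}$, where $\sigma$ is the automorphism $\zeta\mapsto\zeta^2$.
The norm of $x$ is $|x|^2|\sigma x|^2$, so
\begin{equation}\label{eqn:norm}
|\xi'\eta'|\geq1/25\qquad\text{for every non-zero }(\xi',\eta')\in\Lambda.
\end{equation}
Fourier inversion gives $a_k=\frac25\re(\xi\zeta^{-k}+\eta\zeta^{-2k})$.
Hence $(\xi,\eta)$ determines the $a_k$, it is non-zero because $z\neq0$, and $\sum_k\zeta^ka_k^2=(\bar\eta^2+2\bar\xi\eta)/5$.

Let $F(t)=t^{-1}\sum_k\zeta^ke(a_kt)$, so that $|F(1/n)|=n|z|\leq2\varepsilon N$.
For $0<t\leq1/N$,
\begin{align}
F(t)&=2\pi i\xi-\tfrac{2\pi^2}5(\bar\eta^2+2\bar\xi\eta)t+O(K^3t^2),\label{eqn:F}\\
F'(t)&=-\tfrac{2\pi^2}5(\bar\eta^2+2\bar\xi\eta)+O(K^3t).\label{eqn:F'}
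\end{align}
From \eqref{eqn:F} we get $\xi=O(K^2/N+\varepsilon N)$, while $|\xi|\geq1/(25K)$ by \eqref{eqn:norm}.
As before $\varepsilon N=o(1/K)$, so $K\gg N^{1/3}$, $\xi=O(K^2/N)=O(1)$ and $|\eta|\asymp K$.
Using \eqref{eqn:F} again,
\begin{equation}\label{eqn:direction}
\xi=-\frac{\pi i}{5n}\bar\eta^2+O\Big(\frac{K^3}{N^2}+\varepsilon N\Big)
=-\frac{\pi i}{5n}\bar\eta^2+O\Big(\frac{K^2}N\,N^{-5/12}\Big).
\end{equation}

Let $M$ be a power of $2$ with $N^{1/3}\ll M\ll N^{1/2}$.
We count the possible pairs $(\xi,\eta)$ with $M\leq|\eta|<2M$.
Put
\[
L=M^2/N,\qquad\tau=\tfrac1{10}(ML)^{-1/2},
\]
so that $N^{-1/4}\ll\tau\ll1$.
Cover the annulus $M\leq|\eta|<2M$ by $O(\tau^{-2})$ squares of side $\tau M$.
As $\eta$ ranges over the part of the annulus in one square, the direction of the line $i\bar\eta^2\R$ varies by $O(\tau)$.
By \eqref{eqn:direction}, $\xi$ is then confined to a rectangle with sides $O(L)$ and $O(\tau L)$, which we cover by $O(\tau^{-1})$ squares of side $\tau L$.
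If two points of $\Lambda$ have their $\xi$ in the same square and their $\eta$ in the same square, then their difference $(\xi',\eta')$ has $|\xi'\eta'|\leq2\tau^2ML=1/50$, so they are equal by \eqref{eqn:norm}.
The number of pairs is therefore
\[
O(\tau^{-3})=O(M^{9/2}N^{-3/2}).
\]

Fix one of these pairs and let $G(t)=\re\big(F(t)\eta^2\big)/|\eta|^2$.
By \eqref{eqn:F'} and $\xi=O(1)$, we have $|G'|\asymp M^2$ on $[1/2N,1/N]$.
So by Lemma~\ref{lem:window} the pair arises from $O(EN/M^2)$ exceptional $n$.
The total is
\[
\ll\sum_MEM^{5/2}N^{-1/2}\ll EN^{3/4}=\delta N.\qedhere
\]
\end{proof}

Propositions~\ref{prop:a}, \ref{prop:b} and~\ref{prop:c} together prove Theorem~\ref{thm:sharp}.

\section{Towards the exponent $2$}\label{sec:two}

When the first rounding in Section~\ref{sec:main} happens to be accurate, the construction beats $n^{-7/4}$.
This gives every exponent up to $2$ on a set of polynomial size in each residue class modulo $6$.

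\begin{proposition}\label{prop:interpolate}
Let $N$ be sufficiently large and $1\leq E\leq N^{1/4}$.
Each residue class modulo $6$ contains $\gg E^2N^{1/2}$ integers $n\in[N,2N]$ with $f(5,n)\ll E/n^2$, the implied constants being absolute.
\end{proposition}

\begin{proof}
Take $h$, $\gamma$ and $\lambda$ as in Section~\ref{sec:main}.
The number $j=n(\gamma-1/6)\in[1/6,1]$ depends only on the residue class. Put $\kappa=\sqrt3\,j/2\pi<1$.
The proof of \eqref{eqn:key} applies to any $x\in h\Z$ for which the quantity $\mu$ in \eqref{eqn:mu} satisfies $0\leq\mu<2-\lambda$.
Take $x=ah$, where $a$ is one of the $\asymp N^{1/2}$ positive integers with $1.2\kappa N\leq a^2\leq1.8\kappa N$.
For $n\in[N,2N]$ in our class, Taylor expansion gives an absolute constant $B$ such that
\[
\big|\mu/h^2-(a^2-\kappa n)\big|\leq B.
\]
So if $B\leq a^2-\kappa n\leq B+6E^2$, then $0\leq\mu\ll E^2h^2$, and \eqref{eqn:key} gives $f(5,n)\ll E/n^2$.
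For each $a$ this condition is met by $\gg E^2$ integers $n$ in the class, all lying in $[N,2N]$.
Each $n$ meets it for $O(1)$ values of $a$, since $E^2\leq N^{1/2}$ and consecutive values of $a^2$ differ by $\gg N^{1/2}$.
\end{proof}

With $E=\delta N^{1/4}$ the count is $\gg\delta^2N$, which matches Proposition~\ref{prop:a}.

Whether $f(5,n)\leq n^{-2+o(1)}$ for all $n$, or even for almost all $n$, remains open.
By Theorem~\ref{thm:sharp}, any exponent greater than $7/4$ would require configurations that do not stay within $O(n^{-1/2})$ of a fixed finite list of vanishing sums of roots of unity.

\end{document}
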